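\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\proofpart}[2]{\par\medskip\noindent\underline{\it Part~#1.} \emph{#2}\par\nopagebreak\noindent\ignorespaces}
\newcommand{\proofstep}[2]{\par\smallskip\noindent\underline{\it Step~#1.} \emph{#2}\par\nopagebreak\noindent\ignorespaces}

\title[A short proof of the $\eps-\eps^\beta$ property]{A short proof of the $\eps-\eps^\beta$ property and of the boundedness of isoperimetric sets with density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
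Cinti and Pratelli proved that, in $\R^N$ with a H\"older or continuous density, the volume of a set of locally finite perimeter can be changed by $\eps$ at a perimeter cost of order $|\eps|^\beta$. They deduced that isoperimetric sets are bounded when the density is continuous and lies between two positive constants. We give a short proof of these results, with the same assumptions and the same exponent. The set is deformed by one explicit diffeomorphism, supported in a ball whose radius depends on $\eps$, and the change of volume is computed exactly. No slicing of the boundary and no selection of cubes or levels is needed.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the isoperimetric problem in $\R^N$, $N\geq 2$, when volume and perimeter are weighted by a lower semicontinuous density $f$. For a Borel set $E$ we write
\[
|E|_f:=\int_E f\,dx\,,\qquad P_f(E):=\int_{\partial^*E} f\,d\Ha^{N-1}\,,
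\]
where $\partial^*E$ is the reduced boundary, and $P_f(E):=+\infty$ if $E$ does not have locally finite perimeter. A set with $0<|E|_f<+\infty$ is \emph{isoperimetric} if no set of the same weighted volume has smaller weighted perimeter.

To compare an isoperimetric set with a competitor, one must first correct the volume of the competitor. For a Lipschitz density, a correction of size $\eps$ costs at most $C|\eps|$ in perimeter; this goes back to Almgren~\cite{Alm}. Cinti and Pratelli~\cite{CP} found that the cost is at most $C|\eps|^{\beta}$, with an explicit $\beta$, if $f$ is H\"older, and that it is $o(|\eps|^{\frac{N-1}N})$ if $f$ is continuous. This \emph{$\eps-\eps^\beta$ property} is now the starting point of the regularity theory for H\"older densities, see~\cite{BCS,BCM}. Its first consequence was the following theorem, whose assumptions are explained in Definition~\ref{def:ess}.

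\begin{theorem}[\cite{CP}]\label{thm:bounded}
For a continuous and essentially bounded density, all isoperimetric sets are bounded.
\end{theorem}

The hard part of~\cite{CP} is the $\eps-\eps^\beta$ property. It is proved there by cutting out the portion of $E$ inside a thin cylinder and translating it vertically. The cut creates new boundary, and to control it one classifies the vertical sections of $E$ by means of Vol'pert's theorem, selects a good cylinder among many, and then selects a good strip and a good level inside it. Pratelli and Saracco~\cite{PSa} streamlined this construction and extended it to double densities, and Pratelli and Scattaglia~\cite{PSc} extended it to clusters. These are the only proofs we know of, and they all follow this scheme.

Our proof makes no cut. Suppose that $0\in\partial^*E$, with outer normal $e_N$, and push $E$ by the map
\[
x\mapsto x+t\varphi(x)e_N\,,
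\]
where $\varphi$ is a cut-off function for the ball $B_r$. The perimeter is controlled by the Lipschitz constant of this map. The change of volume is given by the exact formula~\eqref{eq:volume}, which requires no regularity of $f$. The formula shows that volume can move in the wrong direction only where the normal points downwards, and that part of $\partial^*E\cap B_r$ is negligible for small $r$ by the definition of reduced boundary. It then only remains to choose $r$ in terms of $\eps$.

Two of the ingredients are borrowed. Deformations of this kind, at a \emph{fixed} scale, are Almgren's volume-fixing variations; see~\cite[Lemma~17.21 and Chapter~29]{Mag}. The idea of letting the width of the perturbation depend on $\eps$, and the balance between width and height which produces $\beta$, come from~\cite{CP}; see also the sketch in~\cite[Section~1.1]{PSa}. Our contribution is to show that, thanks to~\eqref{eq:volume}, the two can be combined for an arbitrary set of locally finite perimeter, with estimates that are uniform in the scale.

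The note is organized as follows. Section~\ref{sec:def} contains the definitions and the statements, and Section~\ref{sec:per} lists the textbook facts that we use. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Sections~\ref{sec:A} and~\ref{sec:B}. No result of~\cite{CP,PSa,PSc} is used.

\subsection{Definitions and statements of the main theorems}\label{sec:def}

As in~\cite{CP}, the density $f:\R^N\to[0,+\infty]$ is lower semicontinuous, and it takes the values $0$ and $+\infty$ only on a locally finite set. We denote by $B_r$ the open ball of radius $r$ centered at the origin, by $\omega_k$ the volume of the unit ball of $\R^k$, and by $P_f(E,A)$ the integral of $f$ over $A\cap\partial^*E$. Sets which differ by a Lebesgue null set are identified. A set is \emph{nontrivial} if it is neither $\emptyset$ nor $\R^N$. The next two definitions are those of~\cite{CP}.

\begin{definition}\label{def:eps}
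A set $E$ of locally finite perimeter has the \emph{$\eps-\eps^\beta$ property with constant $C$} if there are a ball $B$ and a number $\bar\eps>0$ such that to each $\eps\in(-\bar\eps,\bar\eps)$ there corresponds a set $F$ with
\[
F\triangle E\subset\subset B\,,\qquad |F|_f-|E|_f=\eps\,,\qquad P_f(F)\leq P_f(E)+C|\eps|^\beta\,.
\]
If $E$ has infinite volume, $|F|_f-|E|_f$ stands for $\int f\,(\chi_F-\chi_E)\,dx$.
\end{definition}

\begin{definition}\label{def:ess}
A family $\{U_\delta\}_{\delta>0}$ of open sets with bounded complements is \emph{well-decreasing} if each nontrivial set $E$ of finite perimeter satisfies $\Ha^{N-1}(\partial^*E\cap U_\delta)>0$ for some arbitrarily small $\delta$. The density is \emph{essentially bounded} if it lies between two positive constants on each member of some well-decreasing family. For $0\leq\alpha\leq1$, it is \emph{essentially $\alpha$-H\"older} if, in addition, it is $\alpha$-H\"older on each member of some well-decreasing family. The constants may depend on $\delta$, and for $\alpha=0$ the additional condition is void.
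\end{definition}

We can now state the two main theorems of~\cite{CP}. In the second one we exclude explicitly the two trivial sets, for which the property obviously fails.

\begin{maintheorem}[Boundedness]\label{thm:A}
Let $f$ be essentially bounded and let $E$ be an isoperimetric set. Suppose that $E$ has the $\eps-\eps^\beta$ property, either for some $\beta>\frac{N-1}N$ and some constant, or for $\beta=\frac{N-1}N$ and all positive constants. Then $E$ is bounded.
\end{maintheorem}

\begin{maintheorem}[The $\eps-\eps^\beta$ property]\label{thm:B}
Let $E$ be a nontrivial set of locally finite perimeter. If $f$ is essentially $\alpha$-H\"older, $0\leq\alpha\leq 1$, then $E$ has the $\eps-\eps^\beta$ property with some constant, where
\begin{equation}\label{eq:beta}
\beta=\frac{\alpha+(N-1)(1-\alpha)}{\alpha+N(1-\alpha)}\,.
\end{equation}
If $f$ is essentially bounded and continuous, then $E$ has the $\eps-\eps^{\frac{N-1}N}$ property with every constant $C>0$.
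\end{maintheorem}

For an essentially bounded density, balls far from the origin can have any positive volume and have finite weighted perimeter. Hence an isoperimetric set is nontrivial and has finite weighted perimeter, and Theorem~\ref{thm:bounded} follows from Theorems~\ref{thm:A} and~\ref{thm:B}.

\subsection{Standard facts on sets of finite perimeter}\label{sec:per}

Let $E$ have locally finite perimeter, let $\nu=(\nu_1,\dots,\nu_N)$ be its outer unit normal, and let $\mu$ be the restriction of $\Ha^{N-1}$ to $\partial^*E$. We use the Euclidean isoperimetric inequality and the following facts.

\begin{theorem}[De Giorgi; {\cite[Chapter~15]{Mag}}]\label{thm:DG}
For every $G\in C^1_c(\R^N)$ one has $\int_E\partial_N G\,dx=\int G\,\nu_N\,d\mu$. If $0\in\partial^*E$, then
\begin{equation}\label{eq:DG}
\lim_{r\to0}\frac1{\mu(B_r)}\int_{B_r}\nu\,d\mu=\nu(0)\,,\qquad
\lim_{r\to0}\frac{\mu(B_r)}{\omega_{N-1}r^{N-1}}=1\,.
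\end{equation}
\end{theorem}

The first limit in~\eqref{eq:DG} is just the definition of reduced boundary.

\begin{theorem}[Diffeomorphisms; {\cite[Proposition~17.1]{Mag}}]\label{thm:diffeo}
If $\Phi$ is a smooth diffeomorphism of $\R^N$, then $\Phi(E)$ has locally finite perimeter, and $\partial^*\Phi(E)=\Phi(\partial^*E)$ up to an $\Ha^{N-1}$-null set.
\end{theorem}

\begin{theorem}[Cutting by a ball; {\cite[Theorem~16.3]{Mag}}]\label{thm:cut}
For almost every $R>0$,
\[
P_f(E\cap B_R)+P_f(E\setminus B_R)=P_f(E)+2\int_{E\cap\partial B_R}f\,d\Ha^{N-1}\,.
\]
\end{theorem}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

This is the classical truncation argument, used also in~\cite{CP}; compare~\cite[Lemma~4.6]{GR}. We include it for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Choose $R_0$ and $M\geq1$ such that $1/M\leq f\leq M$ outside $B_{R_0}$, and let $m(R):=|E\setminus B_R|_f$. The function $m$ is absolutely continuous, it vanishes at infinity, and $m'(R)=-\int_{E\cap\partial B_R}f\,d\Ha^{N-1}$ for almost every $R$. For $R>R_0$ the Euclidean isoperimetric inequality gives
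\begin{equation}\label{eq:isop}
P_f(E\setminus B_R)\geq 2\lambda\, m(R)^{\frac{N-1}N}\,,\qquad\text{where }\lambda:=\frac{N\omega_N^{1/N}}{2M^2}\,.
\end{equation}
Under either assumption, $E$ has the $\eps-\eps^{\frac{N-1}N}$ property with constant $\lambda$, for some $B$ and $\bar\eps$. Enlarging $R_0$, we may suppose that $B\subseteq B_{R_0}$ and $m(R_0)<\bar\eps$.

Given $R>R_0$, let $F$ be the set corresponding to $\eps=m(R)$. Then $F\cap B_R$ has the same weighted volume as $E$. Since $F\triangle E\subset\subset B_R$, minimality, Theorem~\ref{thm:cut} and~\eqref{eq:isop} give, for almost every $R>R_0$,
\[
P_f(E)\leq P_f(F\cap B_R)\leq P_f(E\cap B_R)+\lambda\, m(R)^{\frac{N-1}N}
\leq P_f(E)-2m'(R)-\lambda\, m(R)^{\frac{N-1}N}\,.
\]
If $m$ never vanished, we would get $(m^{1/N})'\leq-\lambda/(2N)$ almost everywhere in $(R_0,+\infty)$, which is impossible for a positive function. So $m(R)=0$ for some $R$, that is, $E\subseteq B_R$.
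\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

The proof has three parts. The first gives one estimate depending on two parameters, a width $r$ and a height $\tau$. The other two parts consist in choosing these parameters.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
In the continuous case we put $\alpha=0$. We start by finding a point $\bar x\in\partial^*E$, a neighbourhood $U$ of $\bar x$ and a constant $M\geq1$ such that
\begin{equation}\label{eq:local}
\frac1M\leq f(x)\leq M\,,\qquad |f(x)-f(y)|\leq M|x-y|^\alpha\qquad\text{for all }x,y\in U\,.
\end{equation}
Every well-decreasing family has a member with $\mu(U_\delta)>0$. This holds by definition if $E$ has finite perimeter, and otherwise because $\R^N\setminus U_\delta$ is bounded. If $\alpha=0$, we use the family on which $f$ is bounded and take any $\bar x\in\partial^*E\cap U_\delta$. If $\alpha>0$, we use the family on which $f$ is H\"older and take $\bar x\in\partial^*E\cap U_\delta$ with $f(\bar x)>0$. After a rigid motion, $\bar x=0$ and $\nu(0)=e_N$.

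\proofpart{I}{The estimate at scale $r$.}
By~\eqref{eq:DG}, as $r\to0$ we have $\mu(B_r)=(\omega_{N-1}+o(1))r^{N-1}$ and $\int_{B_r}(1-\nu_N)\,d\mu=o(r^{N-1})$. Let $\kappa:=\omega_{N-1}/(2^NM)$. Then there is $r_0>0$ such that $B_{r_0}\subseteq U$ and, for all $0<r\leq r_0$,
\begin{equation}\label{eq:r0}
\mu(B_r)\leq2\omega_{N-1}r^{N-1}\,,\qquad
\frac{\mu(B_{r/2})}M-M\int_{B_r}(1-\nu_N)\,d\mu\geq\kappa r^{N-1}\,.
\end{equation}
Fix $r$ and $\tau$ with
\begin{equation}\label{eq:range}
0<6\tau\leq r\leq r_0\,.
\end{equation}

\proofstep{(i)}{The deformation.}
Take $\varphi\in C^\infty_c(B_r)$ with $0\leq\varphi\leq1$, $\varphi=1$ on $B_{r/2}$, and $|\nabla\varphi|\leq3/r$. For $|t|\leq\tau$ define
\[
\Phi_t(x):=x+t\varphi(x)e_N\,,\qquad E_t:=\Phi_t(E)\,.
\]
Since $\det D\Phi_t=1+t\,\partial_N\varphi\geq1/2$, the map $\Phi_t$ is an increasing bijection of each vertical line, and a diffeomorphism of $\R^N$. It is the identity outside the support of $\varphi$. Therefore $\Phi_t(B_r)=B_r$ and $E_t\triangle E\subset\subset B_r$.

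\proofstep{(ii)}{The volume.}
We claim that $v(t):=|E_t|_f-|E|_f$ is given by
\begin{equation}\label{eq:volume}
v(t)=\int_{B_r}\bigg(\int_0^{t\varphi(x)}f(x+se_N)\,ds\bigg)\,\nu_N(x)\,d\mu(x)\,.
\end{equation}
For $g\in C^\infty(\R^N)$, the function $G(x):=\int_0^{t\varphi(x)}g(x+se_N)\,ds$ belongs to $C^\infty_c(B_r)$, and
\[
\partial_NG=(g\circ\Phi_t)\,(1+t\,\partial_N\varphi)-g=(g\circ\Phi_t)\det D\Phi_t-g\,.
\]
So a change of variables and Theorem~\ref{thm:DG} give
\[
\int g\,(\chi_{E_t}-\chi_E)\,dx=\int_E\partial_NG\,dx=\int_{B_r}G\,\nu_N\,d\mu\,.
\]
The first and the last term are the integrals of $g$ against two finite signed measures concentrated on $B_r$. These measures agree on smooth functions, so they coincide. We may thus replace $g$ by $f$, which is Borel and bounded on $B_r$, and~\eqref{eq:volume} follows.

By~\eqref{eq:volume} the function $v$ is Lipschitz. Moreover, for $t\neq0$ the inner integral in~\eqref{eq:volume}, divided by $t$, lies between $\varphi(x)/M$ and $M\varphi(x)$. Writing $\nu_N=1-(1-\nu_N)$ and using~\eqref{eq:r0}, we get
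\[
\frac{v(t)}t\geq\frac1M\int_{B_r}\varphi\,d\mu-M\int_{B_r}\varphi\,(1-\nu_N)\,d\mu\geq\kappa r^{N-1}\,.
\]
Hence, as $t$ runs over $[-\tau,\tau]$, $v(t)$ takes every value between $-\kappa\tau r^{N-1}$ and $\kappa\tau r^{N-1}$.

\proofstep{(iii)}{The perimeter.}
Let
\[
\sigma(r,\tau):=\sup\big\{|f(x)-f(y)|:\ x,y\in B_r,\ |x-y|\leq\tau\big\}\,.
\]
The map $\Phi_t$ moves points by at most $\tau$. It is $(1+3\tau/r)$-Lipschitz, so it increases $\Ha^{N-1}$ at most by the factor $(1+3\tau/r)^{N-1}$. By Theorem~\ref{thm:diffeo}, and since $(1+s)^{N-1}\leq\min\{1+2^{N-1}s,\,2^{N-1}\}$ for $0\leq s\leq1$,
\[\begin{split}
P_f(E_t,B_r)&\leq\Big(1+\frac{3\tau}r\Big)^{N-1}\int_{B_r}\big(f+\sigma(r,\tau)\big)\,d\mu\\
&\leq P_f(E,B_r)+2^{N-1}\Big(\frac{3M\tau}r+\sigma(r,\tau)\Big)\mu(B_r)\,.
\end{split}\]
Outside $B_r$ the reduced boundary is unchanged. Put $K:=3\cdot2^NM\omega_{N-1}$ and recall~\eqref{eq:r0}. We have proved the following: \emph{if $r$ and $\tau$ satisfy~\eqref{eq:range} and $|\eps|=\kappa\tau r^{N-1}$, then there is a set $F$ with $F\triangle E\subset\subset B_{r_0}$, $|F|_f-|E|_f=\eps$, and}
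\begin{equation}\label{eq:key}
P_f(F)\leq P_f(E)+K\Big(\frac\tau r+\sigma(r,\tau)\Big)r^{N-1}\,.
\end{equation}

\proofpart{II}{H\"older densities.}
Let $a:=6$ if $\alpha<1$, and $a:=r_0$ if $\alpha=1$. For $\eps=0$ take $F=E$. For $\eps\neq0$, define $\tau$ and $r$ by
\[
r=a\tau^{1-\alpha}\,,\qquad |\eps|=\kappa\tau r^{N-1}=\kappa a^{N-1}\tau^{\alpha+N(1-\alpha)}\,.
\]
If $|\eps|$ is small then so is $\tau$, and~\eqref{eq:range} holds. We have $\tau/r=\tau^\alpha/a$, and $\sigma(r,\tau)\leq M\tau^\alpha$ by~\eqref{eq:local}. So the last term of~\eqref{eq:key} is at most
\[
K\Big(\frac1a+M\Big)a^{N-1}\tau^{\alpha+(N-1)(1-\alpha)}=C|\eps|^\beta\,,
\]
where $\beta$ is given by~\eqref{eq:beta} and $C$ does not depend on $\eps$.

\proofpart{III}{Continuous densities.}
Let $C>0$ be given, and let $a\geq6$. For $\eps\neq0$, define $\tau$ and $r$ by
\[
r=a\tau\,,\qquad|\eps|=\kappa\tau r^{N-1}=\frac{\kappa r^N}a\,.
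\]
Again~\eqref{eq:range} holds for small $|\eps|$, and the last term of~\eqref{eq:key} equals
\[
K\kappa^{-\frac{N-1}N}\Big(a^{-\frac1N}+a^{\frac{N-1}N}\sigma(r,\tau)\Big)|\eps|^{\frac{N-1}N}\,.
\]
Fix $a$ so large that $K\kappa^{-\frac{N-1}N}a^{-\frac1N}\leq C/2$. As $\eps\to0$ we have $r\to0$, so $\sigma(r,\tau)\to0$ by the continuity of $f$ at the origin. The above quantity is therefore at most $C|\eps|^{\frac{N-1}N}$ for all sufficiently small $|\eps|$, and the proof is complete.
\end{proof}

\begin{remark}
The argument works at any point of $\partial^*E$ near which~\eqref{eq:local} holds, and the ball $B$ can be any ball centered at that point. For $\alpha<1$, the constant $C$ in Part~II depends only on $N$, $\alpha$ and $M$; the set $E$ affects only $\bar\eps$. Part~III uses the continuity of $f$ only at the chosen point.
\end{remark}

\begin{remark}
Step~(ii) uses only the bounds $1/M\leq f\leq M$, and the modulus of continuity enters only in Step~(iii). So the same proof applies when volume and perimeter have two different densities $f(x)$ and $h(x)$, both locally between positive constants, with regularity required only of $h$. We do not treat perimeter densities which also depend on the normal, for which we refer to~\cite{PSa}.
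\end{remark}

\end{document}
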